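\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\HH}{\mathscr H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\ind}{{\uparrow}}
\newcommand{\res}{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

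\title[The Morita reduction theorem in type $G(r,p,n)$]
{An elementary proof of the Morita reduction theorem for Hecke algebras
of type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hu--Mathas Morita equivalence for the
cyclotomic Hecke algebras of type $G(r,p,n)$. It uses the Ariki--Koike
basis theorem, one calculation in rank two and a count of dimensions.
The Dipper--Mathas theorem is not assumed. We also recover, in closed
form, the reduction of the decomposition numbers of these algebras to
splittable ones.
\end{abstract}

\maketitle

\section{Introduction}

The Hecke algebras of the complex reflection groups $G(r,p,n)$ go back
to Ariki and Koike~\cite{AK}, Brou\'e and Malle~\cite{BM} and
Ariki~\cite{Ariki}. The first step in their modular representation
theory is to separate the parameters into orbits. Dipper and
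Mathas~\cite{DM} did this for $p=1$, by means of a Morita equivalence,
and Hu and Mathas~\cite{HM} did it for $p>1$. Both proofs construct a
progenerator and analyze it using cellular bases, Specht filtrations and
information about blocks.

Two other proofs have since been given for $p=1$. Hu and Zhou~\cite{HZ}
start from an equivalence between blocks of an affine Hecke algebra and
of a parabolic subalgebra. Rostam~\cite[\S3.4]{Ro2} combines an extension
of the Brundan--Kleshchev isomorphism~\cite{BK}, for $q\ne1$, with his
decomposition theorem for the quiver Hecke algebras of disconnected
quivers~\cite[\S6]{Ro1}. He also makes this isomorphism compatible with
the subalgebra of type $G(r,p,n)$. Poulain d'Andecy and Rostam~\cite{PR}
carry the method over to types $B$ and~$D$. The purpose of this paper is
to prove the theorem of Hu and Mathas without any of these tools.

To state it, let $r=pt$ and let $K$ be an algebraically closed field
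containing a primitive $p$th root of unity~$\eps$. Take $q\in K^\times$
and $\bQ=(Q_1,\dots,Q_t)\in(K^\times)^t$. These data define an
Ariki--Koike algebra $\HH_{r,n}(\bQ)$, an automorphism $\sigma$ of this
algebra with $\sigma^p=1$, and a subalgebra $\HH_{r,p,n}(\bQ)$; see
Section~2. The \textbf{$(\eps,q)$--orbit} of $Q_i$ is
$\{\eps^aq^bQ_i\mid a,b\in\Z\}$. We write $\vee$ for concatenation of
tuples, and $\Lambda(n,\kappa)$ for the set of tuples
$\bb=(b_1,\dots,b_\kappa)$ of non-negative integers with sum~$n$. If a
group $G$ acts on an algebra $A$ then $A\rtimes G=\bigoplus_{g\in G}Ag$,
with $ga=g(a)g$.

\begin{Theorem}[{Hu--Mathas~\cite[Theorem~A]{HM}}]\label{A}
Let $\bQ=\bQ_1\vee\dots\vee\bQ_\kappa$, where no $(\eps,q)$--orbit meets
two different $\bQ_\alpha$, and put $t_\alpha=|\bQ_\alpha|$. Then there
is a Morita equivalence between $\HH_{r,p,n}(\bQ)$ and
$$\bigoplus_{\bb\in\Lambda(n,\kappa)}\HH_\bb\rtimes\Z_p,
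\qquad\text{where }
\HH_\bb=\HH_{pt_1,b_1}(\bQ_1)\otimes\dots\otimes
        \HH_{pt_\kappa,b_\kappa}(\bQ_\kappa)$$
and a generator of $\Z_p$ acts on $\HH_\bb$ as
$\sigma\otimes\dots\otimes\sigma$.
\end{Theorem}

Our proof cuts up $\HH_{r,n}$ using spectral idempotents of the $p$th
powers of the Murphy operators. These idempotents are visibly fixed
by~$\sigma$. Intertwiners show that each of them is equivalent to one of
a family of idempotents~$e_\bb$, and that there are homomorphisms
$\HH_\bb\to e_\bb\HH_{r,n}e_\bb$. A dimension count then shows that these
maps are surjective, that they are injective, and that
$e_\bb\HH_{r,n}e_{\bb'}=0$ for $\bb\ne\bb'$.

The use of idempotents and invertible intertwiners is not new. It is the
idea behind Lusztig's first reduction theorem~\cite[\S8]{Lu}, and our
Lemmas~\ref{swap} and~\ref{order} have counterparts for quiver Hecke
algebras in \cite[\S6]{Ro1} and \cite[\S2]{PR}, which are the arguments
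closest to ours. The simplification comes from working directly in the
finite dimensional algebra, where the rest of the proof can be done by
counting. We need no braid relations for the intertwiners, no inverse
homomorphism and no Mackey filtration, and we never determine the
eigenvalues of the Murphy operators. The case $q=1$ needs no separate
treatment.

Hu and Mathas apply their theorem to decomposition numbers, and for
completeness we prove this application too. Let $\cO$ be a discrete
valuation ring with residue field~$K$, contained in an algebraically
closed field $F$ of characteristic zero, and lift $q,Q_1,\dots,Q_t$
to~$\cO$. We then have algebras $\HH^R_{r,p,n}$, for $R\in\{F,\cO,K\}$,
and decomposition numbers $[S:D]$. Conjugation by the generator $T_0$ of
$\HH_{r,n}$ gives an automorphism $\tau$ of $\HH_{r,p,n}$, and $M^\tau$
denotes the twist of a module $M$ by~$\tau$.

\begin{dfn}[\cite{HM}]
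Let $S$ be a simple $\HH^F_{r,p,n}$--module and $D$ a simple
$\HH^K_{r,p,n}$--module. Call $[S:D]$ \textbf{$p$--splittable} if
$S^{\tau^j}\not\cong S$ and $D^{\tau^j}\not\cong D$ for $0<j<p$.
\end{dfn}

\begin{Theorem}[{Hu--Mathas~\cite[Theorem~B]{HM}}]\label{B}
Every decomposition number of $\HH_{r,p,n}(\bQ)$ is determined, through
formula~\eqref{final} below, by $p'$--splittable decomposition numbers
of algebras $\HH_{r',p',n'}(\bQ')$. Here $p'\mid p$, $1\le r'\le r$,
$1\le n'\le n$, and $\bQ'$ lies in one $(\eps',q)$--orbit, for a
primitive $p'$th root of unity~$\eps'$.
\end{Theorem}

Section~2 treats the Ariki--Koike algebra, and Section~3 completes the
proof of Theorem~\ref{A}. The remaining sections are needed only for
Theorem~\ref{B}. Section~4 gives two multiplicity formulas from Clifford
theory, which are combined in Section~5.

\section{Idempotents in Hecke algebras of type $G(r,1,n)$}

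In this section we define the algebras and prove a
$\sigma$--equivariant form of the Dipper--Mathas theorem. All modules are
finite dimensional right modules. We allow any $p,n\ge1$, which includes
the range $p>1$, $n\ge3$ of~\cite{HM}.

Put $f(z)=\prod_{i=1}^t(z-Q_i^p)$. The algebra $\HH=\HH_{r,n}(\bQ)$ has
generators $T_0,\dots,T_{n-1}$ and relations
\begin{gather*}
f(T_0^p)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad
T_iT_j=T_jT_i\quad(|i-j|>1),\\
T_i^2=(q-1)T_i+q,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\ge1).
\end{gather*}
The automorphism $\sigma$ sends $T_0$ to $\eps T_0$ and fixes the other
generators, and $\tau(h)=T_0^{-1}hT_0$. The subalgebra $\HH_{r,p,n}(\bQ)$
is generated by $T_0^p$, $T_u=\tau(T_1)$ and $T_1,\dots,T_{n-1}$ (by
$T_0^p$ alone if $n=1$). By convention $\HH_{r,0}=K$.

The \textbf{Murphy operators} are $L_1=T_0$ and
$L_{i+1}=q^{-1}T_iL_iT_i$. They are invertible and
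$\sigma(L_k)=\eps L_k$. Let $s_i=(i,i+1)\in\Sym_n$, and put
$T_w=T_{i_1}\cdots T_{i_l}$ if $w=s_{i_1}\cdots s_{i_l}$ is a reduced
expression. The following is the only result on Hecke algebras that we
quote.

\begin{thm}[{Ariki--Koike~\cite[Lemma~3.3 and Theorem~3.10]{AK}}]
\label{basis}
The $L_k$ commute with each other, and $T_iL_k=L_kT_i$ if $i\ge1$ and
$k\ne i,i+1$. The elements $L_1^{a_1}\cdots L_n^{a_n}T_w$, with
$0\le a_k<r$ and $w\in\Sym_n$, form a basis of~$\HH$. In particular,
$\dim\HH=r^nn!$.
\end{thm}

The quadratic relation and the definition of $L_{i+1}$ give
\begin{equation}\label{TL}
T_iL_i=L_{i+1}T_i-(q-1)L_{i+1},\qquad
T_iL_{i+1}=L_iT_i+(q-1)L_{i+1}.
\end{equation}
Hence $T_i$ commutes with $L_i+L_{i+1}$ and $L_iL_{i+1}$, and so with
every polynomial in $L_1,\dots,L_n$ which is symmetric in $L_i$ and
$L_{i+1}$.

Fix $\bQ=\bQ_1\vee\dots\vee\bQ_\kappa$ as in Theorem~\ref{A}, and let
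$f=f_1\cdots f_\kappa$ be the corresponding factorization. The hypothesis
says that roots of different $f_\alpha$ lie in different orbits of
$\langle q^p\rangle$ on~$K$. Distributing the remaining orbits
arbitrarily, we obtain a partition
\begin{equation}\label{colours}
K=J_1\sqcup\dots\sqcup J_\kappa,\quad\text{where $q^pJ_\alpha=J_\alpha$
and $J_\alpha$ contains the roots of $f_\alpha$.}
\end{equation}
Choose a monic polynomial $P$ with $P(L_k^p)=0$ for all~$k$. Write
$P=P_1\cdots P_\kappa$, where $P_\alpha$ is monic with all its roots
in~$J_\alpha$. By the Chinese remainder theorem there are polynomials
$E_\alpha$ with $E_\alpha\equiv\delta_{\alpha\beta}\pmod{P_\beta}$ for
all~$\beta$.

\begin{dfn}
For $\bc=(c_1,\dots,c_n)\in\{1,\dots,\kappa\}^n$ let
$$e(\bc)=E_{c_1}(L_1^p)\cdots E_{c_n}(L_n^p).$$
For $\bb\in\Lambda(n,\kappa)$ let $e_\bb=e(\bc)$, where $\bc$ is the
weakly increasing sequence in which each $\alpha$ occurs $b_\alpha$
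times.
\end{dfn}

The $e(\bc)$ are orthogonal idempotents with sum~$1$. They commute with
the $L_k$ and are fixed by~$\sigma$. Since $P_{c_k}(L_k^p)e(\bc)=0$, all
eigenvalues of left multiplication by $L_k^p$ on $e(\bc)\HH$ lie
in~$J_{c_k}$.

For $1\le i<n$ let $\Phi_i=T_iL_i-L_iT_i$ be the usual intertwiner, and
let $s_i\bc$ be $\bc$ with $c_i$ and $c_{i+1}$ interchanged.

\begin{lem}\label{swap}
We have $\Phi_iL_k=L_{s_i(k)}\Phi_i$ for all $k$, and hence
$\Phi_ie(\bc)=e(s_i\bc)\Phi_i$. If $c_i\ne c_{i+1}$ then left
multiplication by $\Phi_i$ is an isomorphism
$e(\bc)\HH\to e(s_i\bc)\HH$.
\end{lem}

\begin{proof}
Write $T,\Phi,x,y$ for $T_i,\Phi_i,L_i,L_{i+1}$. By~\eqref{TL},
$\Phi=(y-x)T-(q-1)y$. Therefore
\begin{align*}
\Phi x&=(y-x)\bigl(yT-(q-1)y\bigr)-(q-1)xy=y\Phi,\\
\Phi T&=(y-x)\bigl((q-1)T+q\bigr)-(q-1)yT=q(y-x)-(q-1)xT.
\end{align*}
As $\Phi$ commutes with $x+y$ and with $L_k$ for $k\ne i,i+1$, the first
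line proves the first claim. The two lines together give
$$\Phi^2=\Phi(Tx-xT)=(\Phi T)x-y(\Phi T)
 =-q(x-y)^2+(q-1)^2xy=(qx-y)(qy-x).$$
Triangularize the commuting operators $x$ and $y$ on $e(\bc)\HH$. Each
eigenvalue of $\Phi^2$ then has the form $(q\xi-\eta)(q\eta-\xi)$, with
$\xi^p\in J_{c_i}$ and $\eta^p\in J_{c_{i+1}}$. If $c_i\ne c_{i+1}$ this
is non-zero by~\eqref{colours}. So $\Phi^2$ is bijective on $e(\bc)\HH$,
and likewise on $e(s_i\bc)\HH$, which proves the second claim.
\end{proof}

\begin{lem}\label{order}
Suppose that $\alpha$ first occurs in $\bc$ in position~$k$. Then
$f_\alpha(L_k^p)e(\bc)=0$.
\end{lem}

\begin{proof}
If $k=1$ then $f_\beta(L_1^p)$ acts invertibly on $e(\bc)\HH$ for all
$\beta\ne\alpha$, so the claim follows from $f(L_1^p)=0$. If $k>1$ then,
by induction on~$k$,
$$\Phi_{k-1}f_\alpha(L_k^p)e(\bc)
  =f_\alpha(L_{k-1}^p)e(s_{k-1}\bc)\Phi_{k-1}=0,$$
and $\Phi_{k-1}$ is injective on $e(\bc)\HH$ because $c_{k-1}\ne c_k$.
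\end{proof}

Let $T_i^{(\alpha)}$, for $0\le i<b_\alpha$, be the generators of the
$\alpha$th factor of $\HH_\bb$. We also write $\sigma$ for the
automorphism $\sigma\otimes\dots\otimes\sigma$ of~$\HH_\bb$.

\begin{lem}\label{theta}
There is a $\sigma$--equivariant algebra homomorphism
$\theta_\bb\colon\HH_\bb\to e_\bb\HH e_\bb$ with
$$\theta_\bb(T_0^{(\alpha)})=e_\bb L_{a+1},\qquad
  \theta_\bb(T_i^{(\alpha)})=e_\bb T_{a+i}\quad(1\le i<b_\alpha),$$
whenever $b_\alpha>0$, where $a=b_1+\dots+b_{\alpha-1}$.
\end{lem}

\begin{proof}
The element $T_{a+i}$ commutes with $e_\bb$, since $e_\bb$ is symmetric
in $L_{a+i}$ and $L_{a+i+1}$. The relation
$f_\alpha(L_{a+1}^p)e_\bb=0$ is Lemma~\ref{order}. The braid relation of
length four amounts to $L_{a+1}L_{a+2}=L_{a+2}L_{a+1}$. The other
relations, including the commutation of different tensor factors, are
among the defining relations of $\HH$ and the commutation rules of
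Theorem~\ref{basis}. Equivariance is clear on the generators.
\end{proof}

Let $\Sym_\bb=\Sym_{b_1}\times\dots\times\Sym_{b_\kappa}\le\Sym_n$, and
let $m_\bb=n!/(b_1!\cdots b_\kappa!)$ be its index.

\begin{thm}\label{corner}\leavevmode
\begin{enumerate}
\item As right modules, $\HH\cong\bigoplus_\bb(e_\bb\HH)^{\oplus m_\bb}$.
In particular, $\HH e\HH=\HH$ for $e=\sum_\bb e_\bb$.
\item If $\bb\ne\bb'$ then $e_\bb\HH e_{\bb'}=0$.
\item Each $\theta_\bb$ is an isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Every sequence $\bc$ can be sorted by interchanging unequal neighbours,
and the sequence defining $e_\bb$ has $m_\bb$ rearrangements. So (a)
follows from $\HH=\bigoplus_\bc e(\bc)\HH$ and Lemma~\ref{swap}.

Let $C_\bb\subseteq e_\bb\HH e_\bb$ be the image of $\theta_\bb$. It
contains $e_\bb L_k$ for all $k$, and $e_\bb T_v$ for all $v\in\Sym_\bb$.
Every $T_w$ equals $T_vT_d$, where $v\in\Sym_\bb$ and $d$ is one of the
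$m_\bb$ minimal length right coset representatives of $\Sym_\bb$. Hence
$e_\bb\HH=\sum_dC_\bb T_d$, by Theorem~\ref{basis}. On the other hand,
applying $\Hom_\HH(-,e_\bb\HH)$ to (a) computes $\dim e_\bb\HH$. Together
these give
$$\sum_{\bb'}m_{\bb'}\dim e_\bb\HH e_{\bb'}=\dim e_\bb\HH
  \le m_\bb\dim C_\bb\le m_\bb\dim e_\bb\HH e_\bb.$$
The right hand side is one of the terms on the left. So the other terms
vanish and both inequalities are equalities. This proves (b) and the
surjectivity of~$\theta_\bb$. Finally, by (a), Theorem~\ref{basis} and
the multinomial theorem,
$$r^nn!=\sum_\bb m_\bb^2\dim C_\bb\le\sum_\bb m_\bb^2\dim\HH_\bb
 =n!\sum_\bb m_\bb\prod_\alpha(pt_\alpha)^{b_\alpha}=r^nn!.$$
Thus $\dim C_\bb=\dim\HH_\bb$ for all $\bb$, so $\theta_\bb$ is
injective.
\end{proof}

\section{The Morita equivalence for algebras of type $G(r,p,n)$}

In this section we deduce Theorem~\ref{A}. Recall that an idempotent $e$
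of an algebra $B$ is \textbf{full} if $BeB=B$, and that $M\mapsto Me$ is
then a Morita equivalence from $B$ to $eBe$. The next two lemmas are well
known (see \cite{Ariki} and \cite[Lemma~5.1]{HM}), but we include their
proofs.

\begin{lem}\label{fixed}
The subalgebra $\HH_{r,p,n}$ is $\tau$--stable,
$\HH=\bigoplus_{j=0}^{p-1}\HH_{r,p,n}T_0^j$, and $\HH_{r,p,n}$ is the
algebra $\HH^\sigma$ of $\sigma$--fixed points.
\end{lem}

\begin{proof}
The map $\tau$ fixes $T_0^p,T_2,\dots,T_{n-1}$ and sends $T_1$ to $T_u$.
It also fixes $T_uT_1=qL_1^{-1}L_2$, so
$\tau(T_u)=T_uT_1T_u^{-1}\in\HH_{r,p,n}$. Hence $\tau$ maps
$\HH_{r,p,n}$ into itself, and onto itself because $\tau^p$ is inner
there. So $\sum_{j=0}^{p-1}\HH_{r,p,n}T_0^j$ is a subalgebra containing
all the generators of~$\HH$. The remaining claims follow because $\sigma$
acts on the $j$th summand as~$\eps^j$.
\end{proof}

Let $B=\HH\rtimes\Z_p$, where $\Z_p=\langle\sigma\rangle$, and let
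$\pi=\frac1p\sum_{k=0}^{p-1}\sigma^k\in B$.

\begin{lem}\label{pi}
The elements $T_0^{-j}\pi T_0^j$, for $0\le j<p$, are orthogonal
idempotents with sum~$1$, so $\pi$ is full. The map $h\mapsto h\pi$ is an
isomorphism $\HH_{r,p,n}\to\pi B\pi$.
\end{lem}

\begin{proof}
The first claim holds because
$T_0^{-j}\pi T_0^j=\frac1p\sum_k\eps^{jk}\sigma^k$. For $h\in\HH$ we have
$\pi h\sigma^l\pi=\bigl(\frac1p\sum_k\sigma^k(h)\bigr)\pi$, so
$\pi B\pi=\HH^\sigma\pi\cong\HH^\sigma$. Now use Lemma~\ref{fixed}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
By Lemma~\ref{pi}, $\HH_{r,p,n}$ is Morita equivalent to~$B$. By
Theorem~\ref{corner}(a), $e=\sum_\bb e_\bb$ is full in $\HH$, hence
in~$B$, so $B$ is Morita equivalent to $eBe$. Since $\sigma$ fixes every
$e_\bb$, parts (b) and (c) of Theorem~\ref{corner} give
\[eBe=(e\HH e)\rtimes\Z_p=\bigoplus_\bb(e_\bb\HH e_\bb)\rtimes\Z_p
  \cong\bigoplus_\bb\HH_\bb\rtimes\Z_p.\qedhere\]
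\end{proof}

The same idempotents describe $\HH_{r,p,n}$ up to isomorphism; compare
the second Morita equivalence in \cite[\S3]{HM}. We will not need this
below.

\begin{cor}
There is an algebra isomorphism
$\HH_{r,p,n}\cong\bigoplus_\bb\Mat_{m_\bb}(\HH_\bb^\sigma)$.
\end{cor}

\begin{proof}
In Lemma~\ref{swap} we may replace $\Phi_i$ by $L_i^{-1}\Phi_i$, which is
fixed by~$\sigma$. The isomorphism of Theorem~\ref{corner}(a) then
commutes with $\sigma$, so
$\HH^\sigma\cong\bigoplus_\bb(e_\bb\HH^\sigma)^{\oplus m_\bb}$ as
$\HH^\sigma$--modules. Take endomorphism algebras, and note that
$e_\bb\HH^\sigma e_{\bb'}=(e_\bb\HH e_{\bb'})^\sigma$.
\end{proof}

\section{Decomposition numbers of semidirect products}

We now turn to Theorem~\ref{B}. This section proves versions of the two
multiplicity formulas in \cite[\S4]{HM}.

Replacing $\cO$ by a discrete valuation ring lying over it, in a finite
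extension of its field of fractions, changes neither $K$ nor any
decomposition number. We do this freely. In particular, we assume that
$\eps$ lifts to a $p$th root of unity in $\cO$, and that all the simple
modules over $F$ which we consider have $\cO$--forms. For a module $M$
over $F$ and a simple module $N$ over $K$, let $[M:N]$ be the
multiplicity of $N$ in a modular reduction of~$M$.

Let $A$ be an $\cO$--algebra, free of finite rank, with an action of a
cyclic group $G$ whose order divides~$p$. For $R\in\{F,K\}$ put
$A^R=A\otimes_\cO R$. For $U\le G$ we write $\ind^U$ and $\res_U$ for
induction and restriction to $A^R\rtimes U$. The conjugate of an
$(A^R\rtimes U)$--module $M$ by $g\in G$ is~$M^g$. Say that $M$ is
\textbf{$A$--simple} if its restriction to $A^R$ is simple. We use
Clifford theory for cyclic groups in the following standard form; see,
for example, \cite[Appendix]{RR}.

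\begin{thm}\label{clifford}
Let $L$ be a simple $A^R$--module, with inertia group
$G_L=\{g\in G\mid L^g\cong L\}$.
\begin{enumerate}
\item The module $L$ extends to $A^R\rtimes G_L$. If $N$ is one extension
then the modules $N\otimes\chi$, for $\chi\in\Hom(G_L,R^\times)$, are all
of the extensions, and they are pairwise non-isomorphic.
\item Every simple $(A^R\rtimes G)$--module is semisimple over $A^R$.
Those which contain $L$ are exactly the modules $N\ind^G$, where $N$ is
an extension of $L$ to $A^R\rtimes G_L$.
\end{enumerate}
\end{thm}

\begin{prop}\label{mackey}
Let $S$ and $D$ be simple modules for $A^F$ and $A^K$, extended to
$A^F\rtimes G_S$ and $A^K\rtimes G_D$, and put $G_0=G_S\cap G_D$. Then
$$[S\ind^G:D\ind^G]=\sum_{g\in G/G_SG_D}[S^g\res_{G_0}:D\res_{G_0}].$$
\end{prop}

\begin{proof}
Let $I$ be the radical of $A^K$. For each $U\le G$ it generates a
nilpotent ideal of $A^K\rtimes U$, and the quotient $(A^K/I)\rtimes U$ is
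semisimple by Maschke's theorem. So, for modules killed by $I$,
composition multiplicities are dimensions of $\Hom$ spaces. Let $\bar S$
be the direct sum of the composition factors of a reduction of $S$, as an
$(A^K\rtimes G_S)$--module. Then $I$ kills $\bar S$ and~$D$. Induction,
restriction and conjugation are exact, commute with reduction, and
preserve the property of being killed by~$I$. The formula therefore
follows by taking dimensions in
\begin{align*}
\Hom_{A^K\rtimes G}(\bar S\ind^G,D\ind^G)
&\cong\Hom_{A^K\rtimes G_D}(\bar S\ind^G\res_{G_D},D)\\
&\cong\bigoplus_{g\in G/G_SG_D}
  \Hom_{A^K\rtimes G_0}(\bar S^g\res_{G_0},D\res_{G_0}).
\end{align*}
Here we used that induction is adjoint to restriction on both sides, and
the coset decomposition
$\bar S\ind^G\res_{G_D}\cong\bigoplus_g\bar S^g\res_{G_0}\ind^{G_D}$.
\end{proof}

\begin{Remark}
The corresponding sum in the arXiv version of \cite[Corollary~4.5]{HM} is
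taken over $G/G_D$, which repeats each of our terms $[G_SG_D:G_D]$ times.
This does not affect the statement of Theorem~\ref{B}.
\end{Remark}

Now let $A=A_1\otimes\dots\otimes A_l$, where $l\ge1$ and $G$ acts on
each factor and diagonally on~$A$. A tensor product of
$(A_\alpha^R\rtimes G)$--modules is then an $(A^R\rtimes G)$--module.

\begin{prop}\label{tensor}
Every $A$--simple $(A^R\rtimes G)$--module is a tensor product of
$A_\alpha$--simple $(A^R_\alpha\rtimes G)$--modules. If
$M=\bigotimes M_\alpha$ and $N=\bigotimes N_\alpha$ are such products,
over $F$ and $K$ respectively, then
$$[M:N]=\sum_{\chi_1\cdots\chi_l=1}\ \prod_{\alpha=1}^l
        [M_\alpha:N_\alpha\otimes\chi_\alpha],$$
where the $\chi_\alpha$ run over $\Hom(G,K^\times)$.
\end{prop}

\begin{proof}
A simple $A^R$--module is a tensor product of simple
$A^R_\alpha$--modules, which are unique up to isomorphism. If it is
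$G$--stable then so is each factor, so each factor extends. By
Theorem~\ref{clifford}(a), any extension of the product differs from the
product of these extensions by a character, which we absorb into the
first factor.

A reduction of $M$ is filtered by the modules $\bigotimes V_\alpha$,
where $V_\alpha$ runs through the composition factors of a reduction
of~$M_\alpha$. If $N$ occurs in $\bigotimes V_\alpha$ then each
$V_\alpha$ contains $N_\alpha$ as an $A^K_\alpha$--module. By
Theorem~\ref{clifford}, $V_\alpha\cong N_\alpha\otimes\chi_\alpha$ for a
unique~$\chi_\alpha$. In this case
$\bigotimes V_\alpha\cong N\otimes\chi_1\cdots\chi_l$ is simple, and it
is isomorphic to $N$ exactly when $\chi_1\cdots\chi_l=1$.
\end{proof}

\section{Reduction to splittable decomposition numbers}

To apply these formulas we must check that our equivalences respect
modular reduction. If $e$ is an idempotent defined over $\cO$ then
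$M\mapsto Me$ is exact and commutes with reduction. Hence
\begin{equation}\label{truncate}
[M:N]=[Me:Ne]\qquad\text{whenever $N$ is simple and $Ne\ne0$.}
\end{equation}
Theorem~\ref{basis} is valid over $\cO$, and so are the proofs of
Lemmas~\ref{fixed} and~\ref{pi}. Thus \eqref{truncate} applies to~$\pi$.
The next lemma shows that it also applies to the~$e_\bb$.

\begin{lem}\label{lift}
Let $\bQ=\bQ_1\vee\dots\vee\bQ_\kappa$ be as in Theorem~\ref{A}. There
are $\sigma$--fixed idempotents $e_\bb\in\HH^\cO$ and equivariant
homomorphisms $\theta_\bb\colon\HH^\cO_\bb\to e_\bb\HH^\cO e_\bb$ which
satisfy Theorem~\ref{corner} after base change to $F$ and to~$K$.
\end{lem}

\begin{proof}
Pull the partition~\eqref{colours} back to $\cO$, and add
$F\setminus\cO$ to the first part. This gives a partition of $F$
satisfying~\eqref{colours} for the lifted parameters. Let $P\in\cO[z]$ be
the product of the characteristic polynomials of the $L_k^p$ on
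$\HH^\cO$, and enlarge $\cO$ to contain its roots. Roots in different
parts differ by units, so the $P_\alpha$ are pairwise comaximal in
$\cO[z]$ and we may take $E_\alpha\in\cO[z]$. These polynomials serve in
Section~2 over both $F$ and~$K$. The relations checked in
Lemma~\ref{theta} hold in $\HH^F$, hence in its subring $\HH^\cO$.
\end{proof}

\begin{lem}\label{splittable}
Let $M$ and $N$ be $\HH$--simple modules for $\HH^F\rtimes\Z_p$ and
$\HH^K\rtimes\Z_p$. Then $[M:N]=[M\pi:N\pi]$ is a $p$--splittable
decomposition number of $\HH_{r,p,n}$.
\end{lem}

\begin{proof}
By Lemma~\ref{pi}, $V=N\pi$ is a simple $\HH_{r,p,n}$--module and
$N=\bigoplus_{j=0}^{p-1}VT_0^j$, where $VT_0^j\cong V^{\tau^{-j}}$. So
$N\cong V\otimes_{\HH_{r,p,n}}\HH$ by Lemma~\ref{fixed}, and
$$K\cong\End_\HH(N)\cong
  \bigoplus_{j=0}^{p-1}\Hom_{\HH_{r,p,n}}(V,V^{\tau^{-j}}).$$
Only the term $j=0$ can be non-zero. The same argument applies to $M\pi$,
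and the equality of multiplicities is~\eqref{truncate}.
\end{proof}

We use Clifford theory first and separate the parameters afterwards. In
this order no recursion is needed.

\begin{proof}[\bf Proof of Theorem~\ref{B}]
Let $G=\Z_p$. By Lemma~\ref{pi}, Theorem~\ref{clifford}
and~\eqref{truncate}, every decomposition number of $\HH_{r,p,n}$ has the
form
$$[(S\ind^G)\pi:(D\ind^G)\pi]=[S\ind^G:D\ind^G],$$
where $S$ and $D$ are simple modules for $\HH^F$ and $\HH^K$, extended to
their inertia groups. Write $G_0=G_S\cap G_D=\langle\sigma^k\rangle$,
where $p=kp'$, and put $\eps'=\eps^k$. Since
$$z^p-Q_i^p=\prod_{a=0}^{k-1}\bigl(z^{p'}-(\eps^aQ_i)^{p'}\bigr),$$
the pair $(\HH,\sigma^k)$ is the one that Section~2 attaches to $p'$,
$\eps'$ and the parameters $\eps^aQ_i$, for $0\le a<k$ and $1\le i\le t$.
Sort these parameters by their $(\eps',q)$--orbits in $K$, as
$\bQ'_1\vee\dots\vee\bQ'_{\kappa'}$. From now on $e_\bb$ and $\HH_\bb$
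refer to these data. By Lemma~\ref{lift},
$$e_\bb(\HH^R\rtimes G_0)e_\bb\cong\HH^R_\bb\rtimes G_0
  \qquad\text{for }R\in\{F,K\},$$
compatibly with reduction.

By Theorem~\ref{corner} there is a unique $\bb$ with $De_\bb\ne0$. We
discard the trivial tensor factors of $\HH_\bb$, so that $\alpha$ runs
over the indices with $b_\alpha>0$. As $D$ and $S^g$ are $\HH$--simple,
$De_\bb$ is $\HH_\bb$--simple, and so is $S^ge_\bb$ whenever it is
non-zero. Factorize these $(\HH_\bb\rtimes G_0)$--modules as in
Proposition~\ref{tensor}:
$$De_\bb\cong\bigotimes_\alpha D_\alpha,\qquad
  S^ge_\bb\cong\bigotimes_\alpha S_{g,\alpha}.$$
Applying Proposition~\ref{mackey}, \eqref{truncate} and
Proposition~\ref{tensor} in turn gives
\begin{equation}\label{final}
[(S\ind^G)\pi:(D\ind^G)\pi]
=\sum_{\substack{g\in G/G_SG_D\\ S^ge_\bb\ne0}}\
 \sum_{\substack{\chi_\alpha\in\Hom(G_0,K^\times)\\
                 \prod_\alpha\chi_\alpha=1}}\
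 \prod_\alpha\,[S_{g,\alpha}:D_\alpha\otimes\chi_\alpha].
\end{equation}
By Lemma~\ref{splittable}, the factor indexed by $\alpha$ is a
$p'$--splittable decomposition number of
$\HH_{r',p',b_\alpha}(\bQ'_\alpha)$, where $r'=p'|\bQ'_\alpha|\le r$ and
$1\le b_\alpha\le n$. By construction, $\bQ'_\alpha$ lies in a single
$(\eps',q)$--orbit.
\end{proof}

\begin{Remark}
Hu and Mathas assume that $\HH^F_{r,p,n}$ is semisimple. We have not used
this, but it passes to the algebras occurring in~\eqref{final}. Indeed,
$\HH^F\rtimes\Z_p$ is then semisimple, and so is $\HH^F$, since its
radical generates a nilpotent ideal. Hence $\HH^F_\bb$ and its tensor
factors are semisimple. Maschke's theorem and Lemma~\ref{pi} now give the
claim.
\end{Remark}

\end{document}
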